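\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\se}{\mathsf e}
\newcommand{\ssf}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Linear extensions of the KdV flows]{Linear extensions of the KdV flows and products of wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

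\begin{document}

\begin{abstract}
B.~Kupershmidt asked which linear evolution equations can be coupled to the third and the fifth order KdV flows so that the flows still commute. He found the answer for homogeneous scalar equations. We solve the scalar problem for operators of any order with arbitrary differential polynomial coefficients. In particular, every such extension prolongs to the whole KdV hierarchy. For vector equations we prove that the solutions attached to a simple nonlinear component of the spectral curve are expressed through products of wave functions of the Schr\"odinger operator. We also show that in the vector case no finite set of flows forces an extension to prolong to the whole hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

Several linear evolution equations, with coefficients depending on a solution of the KdV equation, are compatible with the higher KdV flows. The best known are the equation for the wave function of the Schr\"odinger operator and the linearized KdV equation.

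B.~Kupershmidt called such equations linear extensions, or dark equations. In \cite[Problem 1.1]{Kup01} he asked for all linear extensions of the KdV flows of orders $3$ and $5$. He solved the problem under three assumptions: the new unknown is a scalar, the coefficients are differential polynomials, and the equations are homogeneous. The last assumption bounds the orders and leaves ten unknown constants. The answer consists of a family of order $1$ and eight extensions of order $3$, among them two dual pairs that he named strange and mysterious. S.~Y.~Lou \cite{Lou23} added source terms to the same third order ansatz. For related classification results on two-component systems see \cite{MNW26}.

Zero-curvature representations of the KdV equation are known to be governed by the current algebra $\mathfrak{sl}_2[\lambda]$ (\cite{vE83,IM13}). Those results start from an equation for the $x$-dependence of the unknown. A linear extension contains neither such an equation nor a spectral parameter.

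In this paper we remove the homogeneity assumption and solve the scalar problem with polynomial coefficients in all orders. The solution rests on a structure theorem for extensions of any rank, which produces the spectral parameters from the commutativity of the two flows.

\subsection{KdV hierarchy}

Let $\A:=\C[u_0,u_1,\ldots]$, $u:=u_0$ and $\d u_j:=u_{j+1}$. We often write $f'$ for $\d f$. The variable $u_j$ has \emph{degree} $1$ and \emph{weight} $j+2$, and $\d$ has weight $1$. The completion of $\A$ by degree is denoted by $\hA$.

Put $L:=\d^2+u$ and $P_n:=2^{n-1}(L^{n/2})_+$ for odd $n\ge1$. The KdV flows are the commuting derivations $D_n=\d/\d t_n$ of $\A$ given by $D_n(L)=[P_n,L]$. Thus $D_1=\d$ and
$$
D_3u=u_3+6uu_1,\qquad D_5u=u_5+10uu_3+20u_1u_2+30u^2u_1.
$$
A \emph{wave function} is a solution of the compatible system
\begin{gather}\label{eq:wave}
\psi''=(\lambda-u)\psi,\qquad D_n\psi=P_n\psi=a_n\psi'-\tfrac12a_n'\psi.
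\end{gather}
Here $a_n\in\A[\lambda]$, $a_3=4\lambda+2u$ and $a_n|_{u=0}=(4\lambda)^{(n-1)/2}$. For $z\ne0$ we denote by $\psi(z)$ the formal wave function with $\lambda=z^2$ that equals $\exp(\sum2^{n-1}z^nt_n)$ at $u=0$. It is defined precisely in Section~\ref{section:symbols}.

A \emph{conservation law} is a triple $\theta=(\theta_1,\theta_3,\theta_5)$ with $D_m\theta_n=D_n\theta_m$. Its \emph{density} is $\theta_1$, and its \emph{potential} is a symbol $\Theta$ with $D_n\Theta=\theta_n$. The law is \emph{local} if $\theta_n\in\A$. Modulo $\d\A$, the conserved densities of $D_3$ in $\A$ are spanned by $1$, by $\rho_{-1}:=u$ and by densities $\rho_j=u_j^2+(\text{terms of degree}\ge3)$, $j\ge0$, that are homogeneous in weight. They are conserved by all the flows (\cite{KMGZ70,Dic03}).

\subsection{Linear extensions}

An \emph{extension of rank $N$} is a pair of $N\times N$ matrices $B_3,B_5$ over $\A[\d]$ such that $[D_3-B_3,D_5-B_5]=0$. This is the compatibility condition for the system
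\begin{gather}\label{eq:system}
D_3\varphi=B_3\varphi,\qquad D_5\varphi=B_5\varphi.
\end{gather}
The extension \emph{prolongs to the hierarchy} if there are $B_7,B_9,\ldots$ such that all the operators $D_n-B_n$ commute. We say that $B_n$ has weight $n$ (at most $n$) if, for some numbers $\delta_i$, its $(i,j)$ entry has weight $n+\delta_i-\delta_j$ (at most this number).

The following operations transform extensions to extensions and preserve the existence of a prolongation.
\begin{itemize}
\item Duality: $B_n\mapsto-B_n^\dagger$.
\item The twist $\varphi\mapsto e^\Theta\varphi$ by a local conservation law: $B_n(\d)\mapsto B_n(\d-\theta_1)+\theta_n$.
\item The Galilean transformation: $\widetilde B_3=B_3|_{u\mapsto u+c}-6c\d$, $\ \widetilde B_5=B_5|_{u\mapsto u+c}-10c\widetilde B_3-30c^2\d$.
\end{itemize}
Extensions related by a sequence of these operations are called \emph{equivalent}.

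Write $B_n|_{u=0}=\omega_n(\d)$. The matrices $\omega_3(p)$ and $\omega_5(p)$ commute. The \emph{spectral curve} $\Sigma\subset\C^3$ consists of the points $\sigma=(\sigma_1,\sigma_3,\sigma_5)$ such that $\omega_n(\sigma_1)v=\sigma_nv$, $n=3,5$, for some $v\ne0$. Each component of $\Sigma$ is a finite cover of the $\sigma_1$-line. A component is \emph{simple} if the joint generalized eigenspace at its general point is one-dimensional.

\subsection{Main results}

Let $H:=(\d^3+4u\d+2u_1)\d$.

\begin{theorem}\label{theorem:scalar}
1. Every extension of rank $1$ is equivalent to one of the following, where $f,g$ are polynomials and $\alpha\in\C$:
$$
\begin{array}{lll}
&B_3&B_5\\[2pt]
\mathrm{(i)}&f(\d)&g(\d)\\
\mathrm{(ii)}&2u\d+\alpha u_1&(2u_2+6u^2)\d+\alpha(u_3+6uu_1)\\
\mathrm{(iii)}&4\d^3+6u\d+3u_1+f(L)\quad&P_5+g(L)\\
\mathrm{(iv)}&\d^3+3u\d&\d^5+5u\d^3+5u_1\d^2+(5u_2+10u^2)\d\\
\mathrm{(v)}&\d^3+6u\d&\d^5+10u\d^3+10u_1\d^2+(10u_2+30u^2)\d\\
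\mathrm{(vi)}&-2\d^3-6u\d+f(H)&-4\d^5-20u\d^3-20u_1\d^2-10(u_2+u^2)\d+g(H).
\end{array}
$$
2. Every extension of rank $1$ prolongs to the hierarchy.
\end{theorem}

The homogeneous members of this list are those of \cite{Kup01}. What is new is that the list is complete with no bound on the orders or on the coefficients.

\begin{theorem}\label{theorem:structure}
Consider an extension of any rank $N$, and let $\Sigma_1$ be a simple component of $\Sigma$ that is not a straight line. For all but finitely many $\sigma\in\Sigma_1$ the following holds.\\
1. System~\eqref{eq:system} has a solution
\begin{gather}\label{eq:product}
\varphi=e^\Theta\sum_\alpha g_\alpha\Pi_\alpha
\end{gather}
that equals $v\exp(\sum\sigma_nt_n)$, $v\neq0$, at $u=0$. Here the sum is finite, $\Theta$ is the potential of a local conservation law, $g_\alpha\in\hA^N$, and the $\Pi_\alpha$ are polynomials in $\psi(z)$, $\psi'(z)$ and their $z$-derivatives at finitely many points $z\ne0$.\\
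2. If $B_3$ has weight at most $3$, one can take $g_\alpha\in\A^N$ and $\Theta$ linear in $t_1,t_3,t_5$.
\end{theorem}

For $N>1$ we make no claim about multiple components or lines, so Theorem~\ref{theorem:structure} is not a full classification of vector extensions. The second part of Theorem~\ref{theorem:scalar} is false for them.

\begin{theorem}\label{theorem:prime}
Let $\ell\ge7$ be a prime and $N=(2^{\ell-1}-1)/\ell$. There are $N\times N$ matrices $B_n$ over $\A[\d]$ of weight $n$, for all odd $n$ not divisible by $\ell$, with the following properties. The operators $D_n-B_n$ commute with each other. If $n$ is an odd multiple of $\ell$, there is no matrix $B$ over $\A[\d]$ such that $D_n-B$ commutes with $D_3-B_3$.
\end{theorem}

For $\ell=7$ the rank is $9$. Taking $\ell$ large, we see that no finite set of flows is enough to guarantee a prolongation.

\subsection{Methods}

We use the symbolic calculus of \cite{GD75}. The idea that two flows remove all obstructions in high degree, because their resonance polynomials are coprime, is taken from \cite{SW98}; see also \cite{ZS80}. Lemma~\ref{lemma:leading} uses the canonical densities of the symmetry approach \cite{MSS91}, and Lemma~\ref{lemma:weights} uses leading symbols in the manner of \cite{Dix68}. The lowest degree argument of Lemma~\ref{lemma:unique} appears in \cite[Section 3.5]{Bur15} for the Burgers--KdV hierarchy, which is extension (iii) written for $\log\varphi$.

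\subsection{Organization of the paper}

Section~\ref{section:symbols} sets up symbols and formal wave functions. Theorem~\ref{theorem:structure} is proved in Section~\ref{section:structure}. We apply it in Section~\ref{section:scalar} to prove Theorem~\ref{theorem:scalar}. Section~\ref{section:prime} is devoted to Theorem~\ref{theorem:prime}.


\section{Symbols and wave functions}\label{section:symbols}

In this section we adjoin wave functions to $\A$ and describe the action of the flows on terms of lowest degree. We use the notation
$$
\bc(k):=(k,k^3,k^5),\qquad C:=\bc(\C),\qquad s_n:=k_1^n+\ldots+k_d^n.
$$

\subsection{Riccati variables}\label{subsection:riccati}

Fix nonzero numbers $z_1,\ldots,z_r$ with distinct squares and an integer $M\ge1$. Let $R:=\C[\eps]/(\eps^M)$. Introduce variables $y^\pm_{ij}$, $0\le j<M$, of degree $1$ and put
$$
y_i^\pm:=\sum_jy^\pm_{ij}\eps^j,\qquad w_i^\pm:=\pm(z_i+\eps)+y_i^\pm,\qquad\B:=\A[y^\pm_{ij}].
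$$
The flows extend to commuting derivations of $\B$ by the Riccati form of~\eqref{eq:wave}:
\begin{gather}\label{eq:riccati}
w'=\lambda-u-w^2,\qquad D_nw=\d\eta_n(w),\qquad\eta_n(w):=a_nw-\tfrac12a_n',
\end{gather}
where $w=w_i^\pm$ and $\lambda=(z_i+\eps)^2$. They preserve the ideal $\m$ generated by all the variables, so they act on the completion $\hB$. Adding points $z_i$ or increasing $M$ embeds $\B$ into a larger ring of the same kind.

Define \emph{symbols} by
$$
u_j\mapsto k^j,\qquad y_i^\pm\mapsto-\frac1{k\pm2(z_i+\eps)}.
$$
By partial fractions, this identifies $\m/\m^2$ with $\pi(k)^{-1}\C[k]$, where $\pi(k):=\prod_i(k^2-4z_i^2)^M$. The operator $\d$ becomes multiplication by $k$. The flow $D_n$ commutes with $\d$ and equals $k^n$ on $\C[k]$, so it equals $k^n$ everywhere. Symmetrized products then identify $\m^d/\m^{d+1}$ with the space
$$
S_d:=\pi(k_1)^{-1}\cdots\pi(k_d)^{-1}\,\C[k_1,\ldots,k_d]^{\mathrm{sym}},
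$$
on which $D_n$ acts as multiplication by $s_n$.

\subsection{Conservation laws}

By~\eqref{eq:riccati}, the coefficient of each power of $\eps$ in $(\eta_n(w_i^+))_n$ is a conservation law. We call these the Riccati laws. The laws $(D_nh)_n$, $h\in\m$, are called exact.

\begin{lemma}\label{lemma:laws}
Let $d\in\{1,2\}$ and $f\in S_d$. After doubling $M$, there is a linear combination $\theta$ of local, Riccati and exact laws such that $\theta_n\in\m^d$ has the symbol $s_nf/s_1$.
\end{lemma}
\begin{proof}
It suffices to find a density with the symbol $f$. Indeed, we may remove the constant terms of the $\theta_n$, and then $\d\theta_n=D_n\theta_1$ determines their symbols. Exact laws give all multiples of $s_1$, so only the restriction of $f$ to $s_1=0$ matters. For $d=1$ we use the density $u$.

For $d=2$ the restriction $f(k,-k)$ is an even rational function with the denominator $\pi(k)^2$. The densities $\rho_j$, $j\ge0$, give all even polynomials. The element $(y_i^+)^2=-2(z_i+\eps)y_i^+-u-\d y_i^+$ is a combination of densities of the required kinds, and its symbol restricts to $2/(4(z_i+\eps)^2-k^2)$. The coefficients of $\eps^j$, $j<2M$, give all the polar parts.
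\end{proof}

\subsection{Wave functions and the current algebra}\label{subsection:current}

Adjoin variables $l_{ij}$, $0\le j<M$. Put $l_i:=\sum_jl_{ij}\eps^j$ and $D_nl_i:=\eta_n(w_i^+)$. In $\hB[[l]]\otimes R$ consider
$$
\psi_i^+:=e^{l_i},\qquad\psi_i^-:=\frac{2(z_i+\eps)}{w_i^+-w_i^-}\,e^{-l_i},\qquad
\Psi_i:=\begin{pmatrix}\psi_i^+&\psi_i^-\\w_i^+\psi_i^+&w_i^-\psi_i^-\end{pmatrix}.
$$
Then $D_n\psi_i^\pm=\eta_n(w_i^\pm)\psi_i^\pm$, so both functions solve~\eqref{eq:wave}. By definition, $\psi(\pm(z_i+\eps)):=\psi_i^\pm$, and setting $u=0$ means reducing modulo $\m$.

Let $Y$ be the variety of $r$-tuples of $2\times2$ matrices over $R$ with the determinants $-2(z_i+\eps)$. The group $SL_2(R)^r$ acts on $Y$ simply transitively by right multiplication. The formula for $\Psi_i$ makes $(y,l)$ a system of local coordinates at a point of $Y$. Hence the Lie algebra $\g=\bigoplus_i\g_i$, $\g_i=\mathfrak{sl}_2\otimes R$, acts on $\hB[[l]]=\hA[[y,l]]$ by $\hA$-linear derivations. This action commutes with the flows, because they multiply $\Psi_i$ from the left by matrices over $\A\otimes R$.

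Let $\Theta$ be the potential of a local law and $\mu$ a linear form in the $l_{ij}$. Suppose that $D_n(\Theta+\mu)\equiv\sigma_n$ modulo $\m$ for $n=1,3,5$. We then say that the expression
\begin{gather}\label{eq:ansatz}
\varphi=e^{\Theta+\mu}g,\qquad g\in\hB[l]^N,
\end{gather}
has \emph{exponent} $\sigma$. If $g$ does not depend on $l$ and starts in degree $d$, then $D_n-B_n$ multiplies its symbol by the matrix
\begin{gather}\label{eq:G}
G_n:=\sigma_n+s_n-\omega_n(\sigma_1+s_1),\qquad n=3,5.
\end{gather}
These two matrices commute. They have a common kernel vector exactly on the set
$$
Z_d:=\{k\in\C^d:\ \sigma+\bc(k_1)+\ldots+\bc(k_d)\in\Sigma\}.
$$

\begin{lemma}\label{lemma:exponent}
The exponent of a nonzero solution of~\eqref{eq:system} of the form~\eqref{eq:ansatz} lies on $\Sigma$.
\end{lemma}
\begin{proof}
Since $D_nl_{ij}\in\B$, we get another solution if we replace $g$ by its coefficient at a monomial of maximal degree in $l$. The lowest symbol of this solution is killed by $G_3$ and $G_5$. Hence $Z_d=\C^d$ for some $d\ge0$, and we put $k=0$.
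\end{proof}

We let $\g$ act trivially on $e^\Theta$. Let $\se,\sh,\ssf$ be the standard basis of $\mathfrak{sl}_2\subset\g_i$, and let $a\in R$. The vector field $\sh\otimes a$ translates $l_i$ by $a$ and kills the variables $y$. The field $\ssf\otimes a$ sends $\psi_i^+$ to $a\psi_i^-$ and kills $\psi_i^-$. So it is $e^{-2l_{i0}}$ times a vector field with coefficients in $\hB[l]$, and it adds $\bc(\kappa_i)$ to the exponent, where
$$
\kappa_i:=-2z_i.
$$
In the same way, $\se\otimes a$ subtracts $\bc(\kappa_i)$.


\section{Proof of Theorem~\ref{theorem:structure}}\label{section:structure}

We first describe the sets $Z_d$. Then we construct a solution of the form~\eqref{eq:ansatz} degree by degree and show that it generates a finite-dimensional $\g$-module. A point of a curve is called \emph{general} if it avoids a suitable finite set.

\subsection{Resonances}

\begin{lemma}\label{lemma:resonance}
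Let $\Sigma_1$ be a component of $\Sigma$ that is not a line, and let $\sigma\in\Sigma_1$ be general. Then $Z_1$ is finite, and $Z_d$ has codimension at least $2$ for $d\ge3$. An irreducible curve in $Z_2$ is either the line $s_1=0$ or a line $k_j=\mathrm{const}\ne0$. The second case occurs only if $\Sigma_1$ is a translate of $C$.
\end{lemma}
\begin{proof}
No nonzero translation preserves $C$. So $\sigma+C\not\subset\Sigma$ for general $\sigma$, and $Z_1$ is finite.

Let $d\ge3$, and suppose that $Z_d$ contains an irreducible hypersurface. The map $(s_1,s_3,s_5)$ sends it into a curve, so the Jacobian matrix has rank at most $2$ along it. The columns of this matrix are $(1,3k_j^2,5k_j^4)$, so the $k_j^2$ take at most two values. Hence $d=3$ and, up to a permutation, the hypersurface is $k_1=\pm k_2$. The image of the plane $k_1=k_2$ is a surface, and the image of $k_1=-k_2$ is $C$. Both cases are impossible.

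Let $d=2$. The map $(X_1,X_3,X_5)=(s_1,s_3,s_5)$ has finite fibers outside $s_1=0$, and its image satisfies
\begin{gather}\label{eq:surface}
9X_1X_5=5X_3^2+5X_1^3X_3-X_1^6.
\end{gather}
Suppose that, for infinitely many $\sigma$, the set $Z_2$ contains a curve other than $s_1=0$. Then there is a component $\Sigma_2$ of $\Sigma$ such that~\eqref{eq:surface} holds for $X=\tau-\sigma$ and all $(\sigma,\tau)\in\Sigma_1\times\Sigma_2$. In particular, $\tau_1=\sigma_1$ implies $\tau_3=\sigma_3$. So the second coordinate on $\Sigma_1\cup\Sigma_2$ is a single-valued function $\nu_3$ of the first one. This function is integral over the polynomial ring, so it is a polynomial. Now~\eqref{eq:surface} shows that $X_5$ is $X_1$ times a polynomial in $\sigma_1,\tau_1$. Thus the third coordinate is also a polynomial $\nu_5$ in the first one, and $\Sigma_2=\Sigma_1$.

Substitute $\sigma_1=p-s/2$, $\tau_1=p+s/2$ in~\eqref{eq:surface}. The coefficients of $s^2$ and $s^4$ give
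$$
9\nu_5'=5(\nu_3')^2,\qquad9\nu_5'''=10\nu_3'\nu_3'''+120\nu_3'.
$$
Hence $(\nu_3'')^2=12\nu_3'$. Since $\Sigma_1$ is not a line, $\nu_3'=3(p-a)^2$ and $\nu_5'=5(p-a)^4$ for some $a$. So $\Sigma_1$ is a translate of $C$. The curves in question are then given by $\bc(b)+\bc(k_1)+\bc(k_2)\in C$, where $b=\sigma_1-a\ne0$. This means $(k_1+k_2)(k_1+b)(k_2+b)=0$.
\end{proof}

\subsection{A formal solution}\label{subsection:formal}

Let $\sigma\in\Sigma_1$ be general and let $v$ be its eigenvector. Near $p=\sigma_1$ the matrices $\omega_n(p)$ have a holomorphic eigenline through $v$, with eigenvalues $\nu_n(p)$, and a holomorphic invariant complement. We may assume that $(\nu_3',\nu_5')\ne(0,0)$ at $\sigma_1$ and that no line contained in $\Sigma$ passes through $\sigma$.

We start with $\varphi=v\exp(\sum\sigma_nt_n)$. Suppose that $\varphi=e^{\Theta+\mu}g$ has exponent $\sigma$, that $g\in\hB^N$ has the constant term $v$, and that both defects $(D_n-B_n)\varphi$ vanish in degrees less than $d$, where $d\ge1$. Let $E_n\in S_d^N$ be their symbols. Since the operators $D_n-B_n$ commute, we have
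$$
G_3E_5=G_5E_3.
$$
As $Z_d\ne\C^d$, some linear combination $\alpha G_3+\beta G_5$ has a nonzero determinant. The symmetric rational vector $V:=(\alpha G_3+\beta G_5)^{-1}(\alpha E_3+\beta E_5)$ satisfies $G_nV=E_n$ for $n=3,5$. Outside $Z_d$ the stacked matrix $(G_3;G_5)$ has a local left inverse, so $V\prod_j\pi(k_j)$ is regular there.

If $d\ge3$, then $V\in S_d^N$ by Lemma~\ref{lemma:resonance}. Subtracting from $g$ an element with the symbol $V$ removes the defects in degree $d$.

Let $d\le2$. By Lemma~\ref{lemma:resonance} we can enlarge $\B$ so that $V\prod_j\pi(k_j)$ has poles only along $s_1=0$. Consider a general point of $s_1=0$. On the invariant complement $G_3$ and $G_5$ have no common kernel. On the eigenline they act by $s_n+\nu_n(\sigma_1)-\nu_n(\sigma_1+s_1)$, and at least one of these two functions vanishes to order exactly $1$. So the pole of $V$ is at most simple, and its residue is proportional to $v$. Therefore
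$$
V=V_0+\frac f{s_1}v,\qquad V_0\in S_d^N,\quad f\in S_d.
$$
Subtract from $g$ an element with the symbol $V_0$. Then multiply $\varphi$ by $e^{-\widetilde\Theta}$, where $\widetilde\Theta$ is the potential of the law given by Lemma~\ref{lemma:laws}. The local, Riccati and exact parts of $\widetilde\Theta$ are absorbed into $\Theta$, $\mu$ and $g$ respectively. The symbols of the defects change by $-G_nV$, so they vanish.

The ring $\B$, the potential $\Theta$ and the form $\mu$ change only in the first two steps. In the limit we obtain a solution $\varphi=e^{\Theta+\mu}g$ with $g\in\hB^N$.

\subsection{Proof of part 1}\label{subsection:finite}

The solution $\varphi$ is an eigenvector of $\sh\otimes R\subset\g_i$. By the Poincar\'e--Birkhoff--Witt theorem, the module $U_i:=U(\g_i)\varphi$ is spanned by the vectors
$$
(\ssf\otimes b_1)\cdots(\ssf\otimes b_j)(\se\otimes c_1)\cdots(\se\otimes c_{j'})\varphi,
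$$
where the $b$'s and $c$'s are powers of $\eps$. Such a vector is a solution of exponent $\sigma+(j-j')\bc(\kappa_i)$. The line $\sigma+\C\bc(\kappa_i)$ meets $\Sigma$ in a finite set. By Lemma~\ref{lemma:exponent}, for nonzero vectors first $j'$ and then $j$ is bounded. So each $U_i$ is finite-dimensional. The algebras $\g_i$ commute, so $U:=U(\g)\varphi$ is finite-dimensional too.

The radical of $\g$ consists of the summands $\mathfrak{sl}_2\otimes\eps R$. It lies in $[\g,\g]$, so it acts on $U$ nilpotently. Therefore $U$ is an algebraic representation of $SL_2(R)^r$. Choose a basis $\varphi_\alpha$ of $U$ and write $\exp(\xi)\varphi=\sum_\alpha\Pi_\alpha(\exp\xi)\varphi_\alpha$ for $\xi\in\g$. The matrix coefficients $\Pi_\alpha$ are regular functions on $SL_2(R)^r\cong Y$, that is, polynomials in the entries of the $\Psi_i$. Evaluating at $y=l=0$ and using Taylor's formula, we obtain~\eqref{eq:product} with $e^\Theta g_\alpha=\varphi_\alpha|_{y=l=0}$. Part 1 is proved.

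We record two consequences for later use. Since $\sh\otimes\eps R$ acts nilpotently and $\sh$ has integer eigenvalues,
\begin{gather}\label{eq:m}
\varphi=e^\Theta g\prod_i\psi(z_i)^{m_i},\qquad g\in\hB^N,\quad m_i\in\Z.
\end{gather}
Replacing $z_i$ by $-z_i$ if necessary, we assume that $m_i\ge0$. Moreover,
\begin{gather}\label{eq:string}
\sigma+j\bc(\kappa_i)\in\Sigma\quad\text{whenever $m_i-2j$ is an eigenvalue of $\sh$ on $U_i$.}
\end{gather}
In particular, this holds for $0\le j\le m_i$.

\subsection{Proof of part 2}

Absorb the exact part of $\Theta$ into the $g_\alpha$. Then $\Theta=\sum c_nt_n+\sum b_jq_j$, where the second sum is finite, $b_j\ne0$ and $\d q_j=\rho_j$. We treat the $q_j$ as independent variables. Let $\rho_j^0$ be the term of lowest degree in $\rho_j$. Give $q_j$ the degree of $\rho_j^0$, the symbol $\rho_j^0/s_1$, and the weight of $\rho_j$ minus $1$, which is positive.

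The symbol map remains injective on $\A[q]$. Indeed, its kernel meets $\A$ trivially and is a differential ideal for the derivation with $q_j'=\rho_j^0$. Let $K$ be the fraction field of $\A$. The $\rho_j^0$ are linearly independent modulo $\d K$, since their variational derivatives are linearly independent. By Ostrowski's theorem \cite{Ost46}, this implies that $K[q]$ has no nonzero proper differential ideals.

Let $\mathcal H$ be the space of polynomials in the entries of the $\Psi_i$ of degree at most a large fixed number. Give the first rows weight $-\frac12$ and the second rows weight $\frac12$. The series
$$
F:=\exp\Big(\sum b_jq_j\Big)\sum_\alpha g_\alpha\Pi_\alpha\in\widehat{\A[q]}{}^N\otimes\mathcal H
$$
is killed by $D_3+c_3-B_3(\d+c_1)$. Shift the weight of the $i$-th component by $-\delta_i$. Then this operator raises the weight by at most $3$, and it does not lower the degree in $(u,q)$.

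Let $F_d$ be the part of $F$ of degree $d$, and let $w_0$ bound the weights occurring in $F_0$ and $F_1$. Suppose that some $F_d$ has top weight $w>w_0$, and take the least such $d$. The part of the equation of degree $d$ and weight $w+3$ says that the top weight symbol of $F_d$ is killed by $s_3-\Omega(s_1)$, for a certain matrix polynomial $\Omega$. For $d\ge2$ the functions $s_1,s_3$ are algebraically independent, so this matrix has a nonzero determinant. This is a contradiction.

Thus $F$ has bounded weight, so it is a polynomial. The identity $\d F/\d q_j=b_jF$ is then impossible. Hence there are no $q_j$, and the $g_\alpha$ can be taken in $\A^N$. Theorem~\ref{theorem:structure} is proved.


\section{Proof of Theorem~\ref{theorem:scalar}}\label{section:scalar}

In this section $N=1$. We first prolong the extensions of the list and treat operators of order at most $1$. In the remaining case, Theorem~\ref{theorem:structure} leaves four possibilities for the poles of one rational function. This allows us to lower the orders to $3$ and $5$ and then to compute $B_3$.

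\subsection{Commuting operators}

If the coefficients of an operator $\sum x_j\d^j$ have degree $d$, its symbol is $\sum x_j(k)p^j$. Put $\sigma=(p,\omega_3(p),\omega_5(p))$ in~\eqref{eq:G}. For $d\ge1$ the $G_n$ become nonzero polynomials in $p,k_1,\ldots,k_d$. The commutator with $D_n-B_n$ multiplies the lowest symbol of an operator by $G_n$.

For $d=1$ we write $q:=p+k$, so that $G_n=(q-p)^n+\omega_n(p)-\omega_n(q)$. Let $b_n(k,p)$ be the symbol of the part of $B_n$ of degree $1$. Commutativity gives $G_3b_5=G_5b_3$, and we put
$$
W(k,p):=b_3/G_3=b_5/G_5.
$$

\begin{lemma}\label{lemma:unique}
Let $X\in\A[\d]$ commute with $D_3-B_3$, and let $X|_{u=0}=F(\d)$. Then $(F(p)-F(q))W$ is a polynomial. If $F=0$, then $X=0$.
\end{lemma}
\begin{proof}
In degree $1$ the commutation relation says that the symbol of the linear part of $X$ is $(F(p)-F(q))W$. If $F=0$, then the lowest symbol of $X$ is killed by $G_3\ne0$.
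\end{proof}

\subsection{The extensions of the list}\label{subsection:list}

In case (i) we can take $B_n=0$ for $n\ge7$. In case (iii) we take $B_n=P_n$. In case (v) we take minus the adjoint of the linearization of $D_nu$ (\cite[Sections 2 and 3]{Kup01}). The compatibility of~\eqref{eq:wave} gives $D_ma_n-D_na_m=a_ma_n'-a_na_m'$. So the operators $a_n\d+\frac\alpha2a_n'$ at $\lambda=0$ prolong (ii).

The strange extension (iv) and the mysterious extension (vi) are known to be related to the supersymmetric KdV system (see \cite{Lou23}) and to the Hirota--Satsuma system. We prolong them by a direct construction that is needed again in Section~\ref{section:prime}.

\begin{lemma}\label{lemma:module}
Let $E$ be a direct summand of a free $\A$-module, graded by weight and bounded below. Suppose that $\d$ and some flows $D_n$ act on $E$ by commuting operators of weights $1$ and $n$ that satisfy the Leibniz rule. Let $\be$ be a finite column of homogeneous elements that form a basis of $E|_{u=0}$ over $\C[\d]$. Then $\be$ is a basis of $E$ over $\A[\d]$, and the equations $D_n\be=B_n\be$ define commuting operators $D_n-B_n$.
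\end{lemma}
\begin{proof}
The entries of the columns $\d^j\be$ lift a $\C$-basis of $E|_{u=0}$. By the graded Nakayama lemma they form an $\A$-basis of $E$. The equality $D_mD_n\be=D_nD_m\be$ then gives $D_m(B_n)-D_n(B_m)=[B_m,B_n]$.
\end{proof}

Let $\widehat w(z)=z+O(z^{-1})\in\A((z^{-1}))$ be the standard formal solution of~\eqref{eq:riccati} with $\lambda=z^2$. Since $\d\eta_n(\widehat w)=D_n\widehat w=O(z^{-1})$, we have
\begin{gather}\label{eq:eta}
\eta_n(\widehat w(z))=2^{n-1}z^n+O(z^{-1}).
\end{gather}

For (iv), let $\phi:=\psi\exp(\sum2^{n-1}z^nt_n)$, where $\psi$ solves~\eqref{eq:wave} with $\lambda=z^2$. Then $\phi''=2z\phi'-u\phi$, and the flows act on $\A[z]\phi\oplus\A[z]\phi'$. Define an $\A[z]$-linear map $\iota$ from this module to $\A((z^{-1}))$ by $\phi\mapsto1$, $\phi'\mapsto z+\widehat w(-z)$. By~\eqref{eq:eta}, $\iota D_n=(D_n+O(z^{-1}))\iota$. So $E:=\iota^{-1}(\A[[z^{-1}]])$ is preserved by all the flows. It is the kernel of a surjection onto $z\A[z]$, and $E|_{u=0}=\C\phi\oplus\C[z]\phi'=\C[\d]\phi$. Thus Lemma~\ref{lemma:module} applies, and
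$$
D_3\phi=4z^2\phi'+2u\phi'-2zu\phi-u_1\phi=\phi'''+3u\phi'.
$$

For (vi), let $\psi_1,\psi_2$ solve~\eqref{eq:wave} with the parameters $\lambda$ and $-\lambda$. Consider the $\A[\lambda]$-module of forms that are bilinear in $(\psi_1,\psi_1')$ and $(\psi_2,\psi_2')$. Let $E$ consist of the forms invariant under $\psi_1\leftrightarrow\psi_2$, $\lambda\mapsto-\lambda$. For $\phi:=\psi_1\psi_2$ and $J:=\d^3+4u\d+2u_1$ we have
$$
\phi''=2\psi_1'\psi_2'-2u\phi,\qquad J\phi=2\lambda(\psi_1\psi_2'-\psi_1'\psi_2),\qquad\d J\phi=-4\lambda^2\phi.
$$
So $\phi,\phi',\phi'',J\phi$ form a basis of $E$ over $\A[\lambda^2]$, and Lemma~\ref{lemma:module} applies with $\be=\phi$. All the operators $D_n-B_n$ commute with $\d J$, and $B_3=-2J+2u\d-2u_1=-2\d^3-6\d\circ u$. The dual extension is (vi), and $(\d J)^\dagger=H$.

The operators $B_5$ obtained in this way are homogeneous, so they are the ones computed in \cite[Section 6]{Kup01} and listed in the theorem. Hence part 2 follows from part 1.

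Let $f=0$. The denominator of $kW$ is $p+q$ in case (iii), $q$ in cases (iv) and (v), and $p^2+q^2$ in case (vi). Lemma~\ref{lemma:unique} therefore gives the following statement.
\begin{itemize}
\item[$(*)$] The operators commuting with $D_3-B_3$ form the algebra $\C[L]$ in case (iii), $\C$ in cases (iv) and (v), and $\C[H]$ in case (vi).
\end{itemize}

\begin{remark}
Kupershmidt suggested that the dual of (iv) is prolonged by the linearization of $D_nu$ in which the contribution of the terms of degree $d$ is divided by $d$ (\cite[(6.38)]{Kup01}). This fails for $n=7$. For constant $u$, substitute $\phi=e^{px}$ and $2z=p+u/p$ in our construction. By~\eqref{eq:eta}, $B_n$ becomes the polynomial part of $(p+u/p)^n$. So the coefficient of $u^2\d^3$ in $B_7$ is $21$, and $B_7$ is unique up to an additive constant by $(*)$. Since $D_7u$ contains $70u^2u_3$, the suggested formula gives $70/3$.
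\end{remark}

\subsection{Operators of order at most $1$}

Let $B_n=\xi_n\d+\chi_n$ with $\xi_n,\chi_n\in\A$. Commutativity means
\begin{gather}
D_3\xi_5-D_5\xi_3=\xi_3\xi_5'-\xi_5\xi_3',\label{eq:xi}\\
(D_3-\xi_3\d)\chi_5=(D_5-\xi_5\d)\chi_3.\label{eq:chi}
\end{gather}
Let $w_n$ be the top weight of $\xi_n$. We claim that $w_3\le2$ and $w_5\le4$.

If both inequalities fail, the top weight part of~\eqref{eq:xi} shows that the top parts of $\xi_3$ and $\xi_5$ are proportional. Replace $(D_5,\xi_5)$ by $(D_5-cD_3,\xi_5-c\xi_3)$ so as to make $w_5<w_3$. The same argument then forces $w_5\le4$. So it suffices to exclude the case where exactly one inequality fails, allowing $D_5-cD_3$ in place of $D_5$. If $w_3>2$, take the part of~\eqref{eq:xi} of weight $w_3+5$ and then its terms of lowest degree. We find that $s_5$ kills a nonzero symbol, which is impossible. The case $w_5>4$ is the same, with $s_3$.

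So $\xi_3=\beta u+c_0$. If $\beta=0$, then $(D_3-c_0\d)\xi_5=0$ and $\xi_5$ is constant. Let $\beta\ne0$, and let $c_1u_2+c_2u^2$ be the part of $\xi_5$ of weight $4$. The coefficients of $u_5$, $u_1u_2$ and $uu_3$ in~\eqref{eq:xi} give $c_1=\beta=2$ and $c_2=6$. A Galilean transformation makes $c_0=0$. The linear terms of~\eqref{eq:xi} then give $\xi_5=2u_2+6u^2$.

Equation~\eqref{eq:chi} is linear in $\chi$, and a twist adds $\theta_n-\xi_n\theta_1$ to $\chi_n$. Remove the constant terms of the $\chi_n$ by a twist. Let $e$ be minimal such that $\chi_n$ has weight at most $e+n$ for $n=3,5$. Consider the parts of weight exactly $e+n$, and let $\bar\chi_n$ be their symbols in the lowest degree $d$ that occurs. Then $s_3\bar\chi_5=s_5\bar\chi_3$.

For $d\ge3$ the polynomials $s_3,s_5$ are coprime, so $\bar\chi$ is removed by an exact law. For $d=2$ their greatest common divisor is $s_1$, so $\bar\chi_n=s_nf/s_1$ with a polynomial $f$. It is removed by a homogeneous local law, as in Lemma~\ref{lemma:laws}. The same holds for $d=1$ if $k^2$ divides $\bar\chi_3$.

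In the remaining cases the two top parts are, up to a common factor, $\d^ju$ and $\d^j(u_2+cu^2)$ with $j\in\{0,1\}$. For $\beta=0$ this would give $D_3(u_2+cu^2)=D_5u$, which fails at the monomial $u_1u_2$. For $\beta=2$ we subtract a multiple of the solution $\chi_n=\xi_n$ or $\chi_n=\xi_n'$. The first one is a twist by a constant, and the second one accounts for the parameter $\alpha$.

Each step increases $d$ or decreases $e$, and $d$ is bounded for fixed $e$. So the process terminates, and we arrive at (i) or (ii).

\subsection{Leading coefficients}

From now on at least one of the operators $B_3,B_5$ has order at least $2$.

\begin{lemma}\label{lemma:leading}
1. Every linear combination of $B_3$ and $B_5$ of positive order has a constant leading coefficient. In particular, $\Sigma$ is not a line.\\
2. Let $X=a\d^e+b\d^{e-1}+\ldots\in\A[\d]$ with $a\in\C^*$. If $[D_3-B_3,X]$ has order at most $e-2$, then $b$ is a conserved density.
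\end{lemma}
\begin{proof}
If $B_3$ and $B_5$ have the same order, the top coefficient of $[B_3,B_5]$ shows that their leading coefficients are proportional. So the span of the pairs $(D_n,B_n)$ always has a basis $(D,B)$, $(\widetilde D,\widetilde B)$ such that $\widetilde B=a\d^e+\ldots$ has order $e\ge2$ and $B$ has smaller order. The operator $[D-B,\widetilde B]=\widetilde D(B)$ has order less than $e$. Hence $[D-B,\widetilde B^{-1/e}]$ has order at most $-2$. The residue of a commutator is a total derivative, so $\rho:=a^{-1/e}$ is a conserved density of $D$. It lies in an algebraic extension of the fraction field of $\A$.

Normalize $D$ so that $Du=u_n+\ldots$, where $n\in\{3,5\}$ and the dots involve only $u_0,\ldots,u_{n-2}$. The variational derivative $\gamma$ of $\rho$ satisfies the adjoint linearized equation
$$
D\gamma+\sum_i(-\d)^i\Big(\frac{\d(Du)}{\d u_i}\gamma\Big)=0.
$$
Suppose that $a$ is not constant, and let $u_j$ be the highest variable in it. Then $\gamma$ depends only on $u_0,\ldots,u_{2j}$. Differentiating the equation by $u_{2j+n-1}$, we find that $\d\gamma/\d u_{2j}=\pm\d^2\rho/\d u_j^2$ is killed by $\d$, so it is a constant. This is impossible, because $\rho$ behaves as a negative power of $u_j$ at infinity.

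So $a$ is constant. If $B$ has order $e_1\ge1$, the coefficient of $\d^{e+e_1-1}$ in the commutation relation shows that the leading coefficient of $B$ is constant too.

For part 2, take the residue of the identity $[D_3-B_3,X]X^{-1}=D_3(X)X^{-1}-[B_3X^{-1},X]$.
\end{proof}

\subsection{Poles of $W$}

Let $\Gamma(p,q)$ be the denominator of $kW$. A twist by constants translates $\Sigma$. A twist by a law without constant terms changes neither $\Sigma$ nor $\Gamma$.

\begin{lemma}\label{lemma:poles}
Suppose that $\Sigma$ is not a translate of $C$. After a twist by constants, $\Gamma$ is one of the polynomials
$$
1,\qquad p+q,\qquad pq-c\ \ (c\ne0),\qquad p^2+q^2-c.
$$
For general $p$, all nonzero $m_i$ in~\eqref{eq:m} equal $1$, and the corresponding $\kappa_i$ are the poles of $kW$.
\end{lemma}
\begin{proof}
The polynomial $\Gamma$ divides $G_3/k$ and $G_5/k$, which are symmetric in $p,q$. They have no common factor $p-a$ or $q-a$, since $\Sigma$ is not a translate of $C$. They have no common factor $q-p-a$, since $\Sigma$ is not a line.

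\emph{Step 1.} There are only finitely many pairs $(x,\kappa)$, $\kappa\ne0$, such that $\omega_n(x\pm\kappa)=\omega_n(x)\pm\kappa^n$ for both signs and both $n$. Each $x$ admits finitely many $\kappa$, so we have to bound the set of $x$.

Let $\deg\omega_3=e\ge4$. For large $p=x$ the roots of $G_3$ are $q\sim\zeta x$, one for each $\zeta$ with $\zeta^e=1$. The roots $x\pm\kappa$ give $\zeta_++\zeta_-=2$. So $\zeta_\pm=1$ and $\kappa=0$. Thus the constructible set of admissible $x$ is bounded, hence finite. If $\deg\omega_3$ is $2$ or $3$, then $\omega_3''(x)=0$. If $\deg\omega_3\le1$, then $\kappa^2$ equals the constant $\omega_3'$, and infinitely many $x$ would give a common factor $q-p-\kappa$.

\emph{Step 2.} Let $p$ be general. By Step 1 and~\eqref{eq:string}, the set of eigenvalues of $\sh$ on $U_i$ is $\{0\}$ or $\{\pm1\}$. In the first case $\g_i$ acts trivially, and we discard $z_i$. In the second case $m_i=1$, and $\se\otimes R$ kills $\varphi$. For $a\in\eps R$ we get $\se(\ssf\otimes a)\varphi=(\sh\otimes a)\varphi=0$, so $(\ssf\otimes a)\varphi=0$. Thus $U_i$ is the standard representation of $\mathfrak{sl}_2$. By Section~\ref{subsection:finite}, $e^{-\Theta}\varphi$ is a multilinear form over $\hA$ in the pairs $(\psi(z_i),\psi'(z_i))$, $1\le i\le r$.

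For $I\subset\{1,\ldots,r\}$ replace $z_i$ by $-z_i$, $i\in I$, in this form. This amounts to applying the corresponding elements $\ssf$. So we get a solution $\varphi_I$, whose exponent lies over $p_I:=p+\sum_{i\in I}\kappa_i$. Let $v_I$ be its constant term.

If $g\in\hB$ has the constant term $v$, define the linear part of $e^{\Theta+\mu}g$ as the symbol of $g-v$ plus $v/k$ times the symbol of $\d(\Theta+\mu)-\sigma_1$. Equations~\eqref{eq:system} in degree $1$ say that the linear part of $\varphi_I$ is $v_IW(k,p_I)$. On the other hand, the linear parts of $\psi(z)$ and $\psi'(z)$ are
$$
-\frac1{k(k+2z)},\qquad-\frac{k+z}{k(k+2z)}.
$$
Their residues at $k=-2z$ are the constant terms of $\psi(-z)$ and $\psi'(-z)$, divided by $2z$. Hence $kv_IW(k,p_I)$ has at most simple poles, located at
\begin{gather}\label{eq:poles}
\kappa_i\quad(i\notin I),\qquad-\kappa_i\quad(i\in I).
\end{gather}
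The residue at the $i$-th point is a nonzero multiple of $v_{I\triangle\{i\}}$. So $v_{I\triangle\{i\}}\ne0$ implies $v_I\ne0$. Since $v_\emptyset\ne0$, all the $v_I$ are nonzero, and~\eqref{eq:poles} is exactly the set of poles of $kW(k,p_I)$.

\emph{Step 3.} It follows that $\Gamma$ is squarefree and has degree $r$ in $q$. Also, $\Gamma(p,q)=0$ implies $\Gamma(q,p)=0$. Since $q-p$ does not divide $\Gamma$, it is symmetric. For $r\le1$ this gives the first three polynomials.

Let $r\ge2$. Then $\omega_3$ is not a monic cubic, since in that case $G_3/k$ has degree at most $1$ in $q$. So the total degree of $G_3/k$ equals its degree in $q$, and the same holds for its factor $\Gamma$. Therefore $2p+\sum\kappa_i$ is a polynomial in $p$ of degree at most $1$, and the elementary symmetric functions of the $\kappa_i^2$ are polynomials of degree at most $2r$.

By~\eqref{eq:poles}, the $2^r$ points $p_I$ are distinct, and each of these polynomials takes the same value at all of them. The $\kappa_i$ are not constant, so $2^r\le2r$ and $r=2$. The polynomial $2p+\kappa_1+\kappa_2$ is constant, and a twist makes it zero. It is the sum of the roots of $\Gamma$ in $q$. By symmetry, $\Gamma=p^2+q^2-c$.
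\end{proof}

\subsection{Reduction to orders $3$ and $5$}

\begin{lemma}\label{lemma:commuting}
Suppose that $\Sigma$ is not a translate of $C$. Let $F$ be a polynomial such that $\Gamma$ divides $F(p)-F(q)$. Then there is $X\in\A[\d]$ that commutes with both operators $D_n-B_n$ and satisfies $X|_{u=0}=F(\d)$.
\end{lemma}
\begin{proof}
We construct $X=F(\d)+X_1+X_2+\ldots$ by degrees. Let $X_1$ have the polynomial symbol $(F(p)-F(q))W$. Suppose that the commutators vanish in degrees less than $d$, where $d\ge2$, and let $E_n$ be their symbols in degree $d$. The Jacobi identity gives $G_3E_5=G_5E_3$.

The polynomial $G_3$ has no factor depending only on $p$. So, by Lemma~\ref{lemma:resonance}, $G_3$ and $G_5$ are coprime for $d\ge3$. For $d=2$ their greatest common divisor is $s_1$, because $G_3/s_1$ restricts to $3k_1^2-\omega_3'(p)\neq0$ on $s_1=0$.

For $d=2$ the $E_n$ vanish on $s_1=0$. This is clear for the term coming from $D_n(X_1)$, since $D_nu\in\d\A$, and for the commutator with $F(\d)$. The remaining term is, up to sign, the sum over $k=\pm k_1$ of
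$$
b_n(-k,q)X_1(k,p)-X_1(-k,q)b_n(k,p).
$$
It vanishes because $X_1=b_n\cdot(F(p)-F(q))/G_n$ and the last factor is symmetric in $p,q$. So in all cases $E_3/G_3=E_5/G_5$ is a polynomial, and we take minus this polynomial as the symbol of $X_d$.

It remains to show that the sum is finite. Take $\widetilde B=a\d^e+\ldots$ from the proof of Lemma~\ref{lemma:leading}. The corresponding combination of $G_3,G_5$ has degree $e-1$ in $p$. By induction, every $X_d$ has order at most $\deg F$. So $X=\sum x_j\d^j\in\hA[\d]$. The coefficient of $\d^{j+e-1}$ in $\widetilde D(X)=[\widetilde B,X]$ expresses $eax_j'$ through the $x_i$, $i>j$, and the coefficients of $\widetilde B$. By descending induction, $x_j\in\A$.
\end{proof}

Suppose that $\Sigma$ is not a translate of $C$. If $\Gamma=1$, take $F=p$. Then $X=\d+x_0$, and $x_0$ is a conserved density by Lemma~\ref{lemma:leading}. After a twist, $X=\d$. So the $B_n$ have constant coefficients, and we are in case (i).

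In the other cases $\Gamma$ divides $(q-p)^n+\omega_n^0(p)-\omega_n^0(q)$ for the following polynomials:
$$
\begin{array}{c|c|c}
\Gamma&\omega_3^0&\omega_5^0\\\hline
p+q&4p^3&16p^5\\
pq-c&p^3-3cp&p^5-5cp^3+10c^2p\\
p^2+q^2-c&-2p^3+3cp&-4p^5+5c^2p
\end{array}
$$
Apply Lemma~\ref{lemma:commuting} to $F=\omega_n-\omega_n^0$ and subtract the resulting operator from $B_n$. The two subtracted operators commute by Lemma~\ref{lemma:unique}. So we get an extension with the same $W$ and with $\omega_n=\omega_n^0$. By $(*)$, it suffices to classify these reduced extensions.

If $\Sigma$ is a translate of $C$, a twist gives $\omega_n=p^n$. This is the second row with $c=0$. So from now on $\omega_n=\omega_n^0$. By Lemma~\ref{lemma:leading}, $B_n$ has order $n$.

\begin{lemma}\label{lemma:weights}
After a twist by a law without constant terms, $B_3=\omega_3(\d)+\beta u\d+\alpha u_1+\alpha_0u$ with constant $\alpha_0,\alpha,\beta$.
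\end{lemma}
\begin{proof}
Apply part 2 of Lemma~\ref{lemma:leading} to $X=B_5$. After a twist, the coefficient of $\d^4$ in $B_5$ is constant. The coefficient of $\d^6$ in $[B_3,B_5]$ then shows that the coefficient of $\d^2$ in $B_3$ is constant.

Let $\delta\ge1$ be minimal such that the coefficient of $\d^{n-j}$ in $B_n$ has weight at most $j\delta$ for all $n,j$. We have to prove that $\delta=1$. Suppose that $\delta>1$, and give $p=\d$ the weight $\delta$. Let $\bar B_n\in\A[p]$ be the part of $B_n$ of weight $n\delta$, rescaled to be monic. The operators $D_3(B_5)$ and $D_5(B_3)$ have weight less than $7\delta+1$. The part of $[B_3,B_5]$ of this weight is a nonzero multiple of the Poisson bracket of $\bar B_3$ and $\bar B_5$. So this bracket vanishes.

Hence $\bar B_5^3-\bar B_3^5$ Poisson commutes with $\bar B_3$. If it is nonzero, its leading coefficient in $p$ is therefore constant. But this coefficient has positive weight. Thus $\bar B_5^3=\bar B_3^5$, and $\bar B_n=(p+\rho)^n$ for some $\rho\in\A$. Our normalization gives $\rho=0$, which contradicts the minimality of $\delta$.
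\end{proof}

\subsection{End of the proof}

Put $b_0:=\beta p+\alpha_0$ and $\tau:=\alpha(\beta-\alpha)$. Then $b_3(k,p)=b_0+\alpha k$ and
$$
T(k):=b_3(k,p)\,b_3(-k,q)=b_0^2+\beta b_0k+\tau k^2=\big((\beta-\alpha)p+\alpha q+\alpha_0\big)\big(\alpha p+(\beta-\alpha)q+\alpha_0\big).
$$

\begin{lemma}\label{lemma:residue}
Let $p$ be general. Outside $k=0$, the even function
$$
\Phi(k):=\frac1{3k^2-\omega_3'(p)}\left[\frac{T(k)}{G_3(k)}+\frac{T(-k)}{G_3(-k)}+\frac{2b_0}{k^2}\right]
$$
has at most simple poles, located at the points $\pm\kappa_i$. Its residue at $\kappa_i$ is $-m_i/\kappa_i^2$.
\end{lemma}
\begin{proof}
In the ring $\C(k_1,k_2)[x_1,x_2]/(x_1^2,x_2^2)$ put $D_nx_j:=k_j^nx_j$ for $n=1,3$. The element $u=x_1+x_2-\frac2{k_1k_2}x_1x_2$ solves the KdV equation. The first equation in~\eqref{eq:riccati} has a unique solution $w$ with the constant term $z=\pm(z_i+\eps)$. It satisfies the second equation for $n=3$, because the defect is killed by the injective operator $\d+2w$. So $\hB$ maps to our ring, and the coefficients of all images are regular at a general point of $s_1=0$. At $k_1=-k_2=k$ the coefficient of $x_1x_2$ in $w$ equals $\frac1{z(k^2-4z^2)}-\frac1{zk^2}$.

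The solution~\eqref{eq:m}, with constant term $1$, becomes a plane wave times
$$
1+W(k_1,p)x_1+W(k_2,p)x_2+W_{12}x_1x_2.
$$
The value of $s_1W_{12}$ at $s_1=0$ is the coefficient of $x_1x_2$ in $\theta_1+\sum m_iw_i^+|_{\eps=0}$. This is
$$
\sum_i\frac{m_i}{z_i(k^2-4z_i^2)}
$$
plus a Laurent polynomial in $k$. On the other hand, the equation $D_3\varphi=B_3\varphi$ gives
$$
G_3(k_1,k_2)W_{12}=b_3(k_2,p+k_1)W(k_1,p)+b_3(k_1,p+k_2)W(k_2,p)-\frac{2b_3(s_1,p)}{k_1k_2}.
$$
So the same value equals $\Phi(k)$.
\end{proof}

We apply the lemma to each $\omega_3$. Except for $\omega_3=p^3$, Lemma~\ref{lemma:poles} tells us that $m_i=1$ at each root of $\Gamma$, and that there are no other nonzero poles of $\Phi$ besides these roots and their negatives.

\emph{The case $\omega_3=4p^3$.} Here $G_3=-3k(k+2p)^2$. Since $\Gamma=k+2p$, we have $b_3=\frac\beta2(k+2p)$. Then
$$
\Phi=\frac{2\beta p}{3k^2(k^2-4p^2)},
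$$
and the residue at $-2p$ gives $\beta=6$. So $B_3=P_3$.

\emph{The case $\omega_3=p^3-3cp$.} Put $\kappa:=c/p-p$. Then $G_3=-3pk(k-\kappa)$ and
$$
\Phi=\frac2{3(k^2+p\kappa)}\left[\frac{b_0}{k^2}-\frac{b_0^2+\beta b_0\kappa+\tau k^2}{3p(k^2-\kappa^2)}\right].
$$
Let $c\ne0$. The residue at $\kappa$ gives $T(\kappa)=9c$. The coefficient of $p^2$ in this identity shows that $\tau=0$. The bracket must vanish at $k^2=-p\kappa$, where it equals $(3p-b_0)/(p\kappa)$. So $\beta=3$ and $\alpha_0=0$.

Let $c=0$. There is no double pole at $\kappa=-p$, so $T(\kappa)=((\beta-\alpha)p+\alpha_0)(\alpha p+\alpha_0)=0$. Hence $\alpha_0=\tau=0$ and
$$
\Phi=\frac{2\beta p}{3k^2(k^2-p^2)}.
$$
If $\beta=0$, then $B_3=\d^3$, and $B_5=\d^5$ by Lemma~\ref{lemma:unique}. Otherwise $\kappa_i=\pm p$ and $m_i>0$ for some $i$. By~\eqref{eq:string}, $\bc(p)+j\bc(\kappa_i)\in C$ for $0\le j\le m_i$. This forces $\kappa_i=-p$ and $m_i\le2$. The residue gives $\beta=3m_i\in\{3,6\}$.

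\emph{The case $\omega_3=-2p^3+3cp$.} Put $t:=c-2p^2$. Then $G_3=3k(k^2+2pk-t)$ and $\omega_3'=3t$. There is no pole at $k^2=t$, so $b_0^2+6pb_0+\tau t=0$. In particular, $\beta^2+6\beta=2\tau$. The residue at a root $\kappa=q-p$ of $\Gamma$ is $-T(\kappa)/(36pq\kappa^2)$. So on the conic $p^2+q^2=c$ we have
$$
36pq=T=(\beta^2-2\tau)pq+\alpha_0\beta(p+q)+\alpha_0^2+\tau c.
$$
The functions $1,p+q,pq$ are linearly independent on this conic. Hence $\beta^2-2\tau=36$ and $\alpha_0\beta=0$. We get $\beta=-6$ and $\tau=\alpha_0=0$.

In the last two cases $\tau=0$, that is, $\alpha\in\{0,\beta\}$. By duality we may assume that $\alpha=0$. If $c\ne0$, then $\beta\ne6$, and a Galilean transformation makes $c=0$. So, apart from case (i), $B_3$ is one of the operators (iii)--(vi) with $f=0$. The difference between $B_5$ and the listed operator commutes with $D_3-B_3$, as do the operators subtracted in the reduction. All of them are described by $(*)$. Theorem~\ref{theorem:scalar} is proved.


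\section{Proof of Theorem~\ref{theorem:prime}}\label{section:prime}

In this section we apply Lemma~\ref{lemma:module} to products of $\ell$ wave functions. Let $\zeta:=e^{2\pi i/\ell}$.

\subsection{Construction}

For $j\in\Z/\ell$, let $\psi_j$ solve~\eqref{eq:wave} with the parameter $\zeta^{2j}\lambda$. Let $E$ be the free $\A[\lambda]$-module of forms that are multilinear in the pairs $(\psi_j,\psi_j')$. Give $\lambda,\psi_j,\psi_j'$ the weights $2,0,1$. All the flows act on $E$. They commute with the action of $\Z/\ell$ generated by $\psi_j\mapsto\psi_{j+1}$, $\lambda\mapsto\zeta^2\lambda$.

Define $\iota\colon E\to\A((z^{-1}))$ by $\lambda\mapsto z^2$, $\psi_j\mapsto1$, $\psi_j'\mapsto\widehat w(\zeta^jz)$. This map is injective. Indeed, write the image of a nonzero element as a polynomial over $\C[z]$ in the $u_i$ and the $\widehat w(\zeta^jz)-\zeta^jz$. By Section~\ref{subsection:riccati}, its part of lowest degree has a nonzero rational symbol. The expansion of this symbol at $z=\infty$ is the lowest symbol of the image.

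By~\eqref{eq:eta} we have
\begin{gather}\label{eq:iota}
\iota D_n=(D_n+\theta_n)\iota,\qquad\theta_n=2^{n-1}z^n\sum_j\zeta^{jn}+O(z^{-1}).
\end{gather}
So $E':=\iota^{-1}(z^{-1}\A[[z^{-1}]])$ is preserved by $D_n$ for $\ell\nmid n$. It is also preserved by $\Z/\ell$, which acts on the images by $z\mapsto\zeta z$. The polynomial part of $\iota$ maps $E$ onto $\A[z]$, and its kernel is $E'$. Thus $E'$ and its submodule of invariants $E''$ are graded direct summands of $E$ over $\A$.

Over $\C[z^{\pm1}]$, the module $E|_{u=0}$ has the basis
$$
\prod_{j\in I}(\psi_j'+\zeta^jz\psi_j)\prod_{j\notin I}(\psi_j'-\zeta^jz\psi_j),\qquad I\subset\Z/\ell.
$$
The submodule $E'|_{u=0}$ corresponds to the nonempty proper subsets $I$. Put $\zeta_I:=\sum_{j\in I}\zeta^j$. For these subsets $\zeta_I\ne0$, since $\ell$ is prime. The operators $\d$ and $D_3$ act on the basis by $2z\zeta_I$ and $8z^3\sum_{j\in I}\zeta^{3j}$.

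So $\d$ is injective on $E'|_{u=0}$, and $\prod_I(\d^2-4\zeta_I^2\lambda)$ kills this module. Hence $E'|_{u=0}$ and $E''|_{u=0}$ are finitely generated torsion-free graded $\C[\d]$-modules, and so they are free. Lemma~\ref{lemma:module} gives a basis $\be$ of $E''$ and commuting operators $D_n-B_n$ for $\ell\nmid n$.

Let $p\ne0$. After extension of scalars to $\C[z^{\pm1}]$, the quotient of $E'|_{u=0}$ by $\d-p$ is a sum of lines, one for each $I$. The group $\Z/\ell$ translates $I$, and the map $z\mapsto-z$ replaces $I$ by its complement. Together they generate a group of order $2\ell$ that permutes the lines freely. Its invariants form the quotient of $E''|_{u=0}$ by $\d-p$. So the rank is $(2^\ell-2)/(2\ell)=N$, and $\omega_3(p)$ has the eigenvalues
$$
p^3\,\zeta_I^{-3}\sum_{j\in I}\zeta^{3j},
$$
one for each orbit.

The eigenvalue $p^3$ is simple. Indeed, it occurs when the Galois automorphism $\zeta\mapsto\zeta^3$ sends $\zeta_I$ to $\zeta_I^3$. Iterating, we see that $\zeta_I$ is a root of unity, so $\zeta_I=\pm\zeta^j$. This means that $I$ or its complement has one element, and such subsets form a single orbit.

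\subsection{The missing flows}

Let $n$ be an odd multiple of $\ell$, and suppose that $D_n-B$ commutes with $D_3-B_3$. Then $D_3-B_3$ kills both $\be$ and $\bt:=(D_n-B)\be\in E^N$.

Fix $z\in\C^*$, and put $z_0:=z$ and $z_j:=-\zeta^jz$ for $j\ne0$. The substitution $\lambda\mapsto z^2$, $\psi_j\mapsto\psi(z_j)$ maps $E$ to $\B\prod_j\psi(z_j)$ with the kernel $(\lambda-z^2)E$. The images have $\sigma_1=2z$ and $\sigma_3=\sigma_1^3$. So the constant terms of the images of $\be$ and $\bt$ lie in the one-dimensional eigenspace found above.

A solution of $D_3\varphi=B_3\varphi$ of this form with zero constant term is zero. Indeed, the eigenvalues of $G_3$ have the form $\sigma_1^3+s_3-\gamma(\sigma_1+s_1)^3$ with $\gamma\in\C$, and none of them vanishes identically for $d\ge1$. Hence $\be$ and $\bt$ are linearly dependent over $\C$ modulo $\lambda-z^2$, for every $z\ne0$. Therefore $\bt=f(\lambda)\be$ for a rational function $f$.

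Applying $\iota$ and using~\eqref{eq:iota}, we obtain
$$
\big(D_n+\theta_n-B(\d+\theta_1)\big)\iota(\be)=f(z^2)\,\iota(\be),\qquad\iota(\be)\ne0.
$$
Here $\theta_1=O(z^{-1})$ and $\theta_n=2^{n-1}\ell z^n+O(z^{-1})$. So the operator on the left raises the order in $z$ by exactly $n$, which is odd. The factor on the right is zero or has even order. This contradiction proves Theorem~\ref{theorem:prime}.


\end{document}
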